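\documentclass[twoside,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amsthm,amssymb,mathptmx}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{remark}
\newtheorem*{Remark*}{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}

\title{Jordan strings and Frobenius push-forwards on quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\sc Abstract:}
We give a short proof of Langer's theorem determining which Frobenius
push-forwards of the structure sheaf of a smooth quadric are tilting.
The direct summands are read off from the Jordan form of multiplication
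by the quadratic form on a truncated polynomial ring. This Jordan form
is controlled by the simplest case of the Clebsch--Gordan rule.

\section*{Introduction}

A vector bundle $E$ on a smooth projective variety $X$ is
\emph{quasi-exceptional} when it has no self-extensions of positive
degree. It is \emph{tilting} when, in addition, $\End (E)$ has finite
global dimension and $E$ Karoubian generates $D^b(X)$. The last
condition means that $E$ lies in no proper thick subcategory of
$D^b(X)$.

Throughout, $k$ is an algebraically closed field of characteristic
$p>2$, and $Q_n$ is the smooth quadric of dimension $n\ge 3$ over $k$,
with absolute Frobenius morphism $F$. Our aim is a short proof of the
following theorem of Langer \cite{La}.

\begin{Theorem}\label{main}
For $s\ge 1$, the bundle $F^s_*\cO_{Q_n}$ is tilting in the following
cases and in no others:
\begin{enumerate}
\item $s=1$ and $p>n$,
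\item $s=2$, $n=4$ and $p=3$,
\item $s\ge 2$, $n$ is odd and $p\ge n$.
\end{enumerate}
\end{Theorem}

Corollaries \ref{t1}, \ref{t2} and \ref{t3} together give this
statement.

Let $f$ be the equation of $Q_n$. Langer's proof rests on a description
of the ideals $((x_0^p,\dots,x_{n+1}^p):f^e)$ in low degrees, obtained
by a long induction involving determinants of binomial coefficients.
It continues with computations of Hilbert functions and with vanishing
and non-vanishing theorems for Frobenius pull-backs of spinor bundles.
The work closest to ours is that of Achinger \cite{Ac}, who simplified
the later steps and also treated $p=2$. He quotes the description of
the ideals as ``Langer's Lemma'', finds the multiplicities of the
summands from identities between Hilbert polynomials, and proves their
positivity by studying alternating sums of binomial coefficients.
Samokhin \cite{Sa} proved the tilting property for $s=1$ and $p$ above
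the Coxeter number, using derived localization. For applications to
D-affinity we refer to \cite{La} and \cite{Ra}.

\medskip

We replace these computations by two observations about multiplication
by $f$ on the algebra $k[x_0,\dots,x_{n+1}]/(x_0^p,\dots,x_{n+1}^p)$.
First, its Jordan strings of length $p$ correspond to the line bundles
in the push-forwards $F_*(\cO_{Q_n}(d))$, and the shorter strings
correspond to the spinor bundles. One sees this by reducing a matrix
factorization modulo the variables. Second, the algebra is a tensor
product of algebras in one variable, and this forces all the shorter
strings to be symmetric about the middle degree. We use no result proved
in \cite{La} or \cite{Ac}. Beyond textbook material, the only input is
the classical description of arithmetically Cohen--Macaulay bundles on a
quadric (Theorem \ref{ACM}), which those papers also take as given.

Several of the ideas have earlier sources. The plan of splitting the
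first push-forward into line bundles and spinor bundles and then
iterating is Langer's, and so is the use of a symmetry exchanging the
spinor bundles. The list of summands in Theorem \ref{decomposition} is
due to Achinger, who also deduced the case of spinor bundles from a
statement about $f$. The matrix factorization $(f,f^{p^s-1})$ of a
Frobenius push-forward is used in work on F-signature \cite{Oh,AK}, and
the resulting test for free summands is a form of Fedder's criterion
\cite{Fe}. Tensor products of Jordan strings were applied to diagonal
hypersurfaces by Han and Monsky \cite{HM}; see \cite{GM} for sums of
squares and \cite{KMRR} for the graded theory. Our contribution is to
combine these tools into a proof of Theorem \ref{main}.

\medskip

Section 1 recalls spinor bundles and gives a criterion for tilting.
Section 2 describes the Jordan strings of $f$. Section 3 translates
strings into direct summands. In Section 4 we iterate the Frobenius
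morphism and deduce Theorem \ref{main}.

\section{Spinor bundles}

We write $A=k[x_0,\dots,x_{n+1}]$ and $f=x_0^2+\dots+x_{n+1}^2$, so that
$Q_n$ is the zero set of $f$ in $\PP=\PP^{n+1}$. We abbreviate
$\cO_{Q_n}$ to $\cO$. A bundle \emph{contains} another one if it has it
as a direct summand. By the Krull--Schmidt theorem, the indecomposable
summands of a bundle on $Q_n$ are well defined.

\subsection{Spinor bundles via Clifford modules}

A $\ZZ/2$-graded module over the Clifford algebra of $f$ amounts to a
pair $(\varphi,\psi)$ of square matrices of linear forms with
$\varphi\psi=\psi\varphi=f\cdot\mathrm{Id}$. If $\rho$ is their size,
the cokernel of $\varphi:\cO_{\PP}(-1)^{\rho}\to\cO_{\PP}^{\rho}$ is a
vector bundle on $Q_n$. The bundles coming from simple graded modules
are the \emph{spinor bundles}. They are the spinor bundles of \cite{La}
twisted by $\cO(1)$.

A bundle $E$ on $Q_n$ is \emph{arithmetically Cohen--Macaulay} (ACM) if
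$H^i(E(t))=0$ for $0<i<n$ and $t\in\ZZ$. The first two parts of the next
theorem express the structure of the Clifford algebra, and the third is
the classification of graded maximal Cohen--Macaulay modules over
$A/(f)$; see \cite{BEH} and \cite{Kn}.

\begin{Theorem}\label{ACM}
\begin{enumerate}
\item There is one spinor bundle if $n$ is odd. If $n$ is even, there
are two, they are exchanged by a reflection of $Q_n$, and there are no
non-zero maps between them. Every endomorphism of a spinor bundle is
scalar.
\item Let $\cS$ be the direct sum of the one or two spinor bundles. Then
$\cS^*\simeq\cS(-1)$, and $\cS$ is the cokernel of a matrix of linear
forms $\Phi:\cO_{\PP}(-1)^r\to\cO_{\PP}^r$ with
$\Phi^2=f\cdot\mathrm{Id}$.
\item Every indecomposable ACM bundle on $Q_n$ is a twist of $\cO$ or of
a spinor bundle.
\end{enumerate}
\end{Theorem}

The resolutions of $\cO$ and $\cS$ on $\PP$ given by $f$ and $\Phi$ show
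that both bundles are ACM and that
\begin{equation}\label{coh}
H^0(\cO(j))=H^0(\cS(j))=0\ \ (j<0),\qquad
H^n(\cO(j))=H^n(\cS(j-1))=0\ \ (j>-n).
\end{equation}
Since $\cO^r$ is the cokernel of $\Phi^2$, we also have exact sequences
\begin{equation}\label{seq}
0\to\cS(-j-1)\to\cO(-j)^r\to\cS(-j)\to 0.
\end{equation}

\subsection{A tilting criterion}

The tilting bundles in the next proposition are those of Kapranov
\cite{Ka}. We include a proof, as we work in positive characteristic.

\begin{Proposition}\label{criterion}
Let $0\le m\le n-1$ and $U\subset\{1,\dots,n-1\}$. Let $E$ be a bundle
which has, up to multiplicities, the same indecomposable summands as
$$\bigoplus_{t=0}^m\cO(-t)\oplus\bigoplus_{u\in U}\cS(-u).$$
Then $E$ is quasi-exceptional if and only if $|U|\le 1$. It is tilting
if and only if $|U|=1$ and $m=n-1$.
\end{Proposition}

\begin{proof}
The groups $\Ext^i$ between two of the displayed bundles, at least one
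of which is a line bundle, are $H^i(\cO(t-t'))$, $H^i(\cS(t-u))$ and
$H^i(\cS(u-t-1))$. All these twists exceed $-n$, so the groups vanish
for $i>0$. By (\ref{coh}) we also have
\begin{equation}\label{orth}
\Ext^*(\cS,\cO(-j))=H^*(\cS(-j-1))=0\qquad\text{for }0\le j\le n-1.
\end{equation}
Hence the sequences (\ref{seq}) give
$$\Ext^i(\cS,\cS)\simeq\Ext^{i+j}(\cS,\cS(-j))
\qquad\text{for }0\le j\le n.$$
Taking $j=n$ shows that $\Ext^i(\cS,\cS)=0$ for $i>0$. Taking $i=0$
shows that $\Ext^j(\cS,\cS(-j))\ne 0$ for $0<j<n$. This proves the first
assertion.

If $U$ is empty, then $\Ext^*(\cS,E)=0$ by (\ref{orth}). If $m<n-1$,
then $\Ext^*(\cO(1),E)=0$ by (\ref{coh}). In either case $E$ does not
generate $D^b(Q_n)$.

Now let $U=\{u\}$ and $m=n-1$, and let $\mathcal T$ be the thick
subcategory generated by $E$. By (\ref{seq}), the $n+1$ consecutive
twists $\cS,\dots,\cS(-n)$ lie in $\mathcal T$. Choose $n+1$ linear
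forms with no common zero on $Q_n$. Their Koszul complex is exact, and
tensoring it with twists of $\cS$ shows that all twists of $\cS$ lie in
$\mathcal T$. By (\ref{seq}), so do all $\cO(t)$. Any coherent sheaf has
a left resolution by sums of such line bundles. Since $\Ext^{n+1}$
vanishes on $Q_n$, the sheaf is a direct summand in $D^b(Q_n)$ of a
finite truncation of this resolution. Thus $\mathcal T=D^b(Q_n)$.

Finally, list the indecomposable summands of $E$ in the order
$$\cO(1-n),\ \dots,\ \cO(-u),\quad\text{the summands of }\cS(-u),\quad
\cO(1-u),\ \dots,\ \cO.$$
By Theorem \ref{ACM} and (\ref{coh}), each has only scalar endomorphisms
and has no non-zero map to an earlier one. So $\End(E)$ is a finite
dimensional algebra whose quiver has no oriented cycles, and its global
dimension is finite.
\end{proof}

\section{Jordan strings of truncated polynomial algebras}

Let $T$ be a homogeneous operator of positive degree on a finite
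dimensional graded vector space. The space is a direct sum of
\emph{strings}, that is, of subspaces with a basis
$v,Tv,\dots,T^{l-1}v$, where $v$ is homogeneous and $T^lv=0$. Such a
string has \emph{length} $l$ and \emph{starts in degree} $\deg v$. The
lengths and starting degrees do not depend on the decomposition. By the
strings of $T$ we always mean the members of such a decomposition.

In this section a \emph{module} is a finite dimensional graded module
over $k[T]/(T^p)$, with $\deg T=2$. The tensor product over $k$ of two
modules is a module on which $T$ acts by $T\otimes 1+1\otimes T$. The
free modules are the sums of strings of length $p$. If $M$ is free, then
so is $M\otimes M'$ for every $M'$, because a composition series of $M'$
filters it by shifts of $M$.

For $1\le l\le p$ let $V_l$ be the string of length $l$ with degrees
$1-l,3-l,\dots,l-1$, and put $V_0=0$. Call a module \emph{balanced} if
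each of its strings of length $l<p$ is isomorphic to $V_l$. Direct sums
and direct summands of balanced modules are balanced. The following
lemma is a known consequence of the Clebsch--Gordan rule (compare
\cite{HM} and \cite[Section 5]{KMRR}), and we prove it directly.

\begin{Lemma}\label{balanced}
The tensor product of two balanced modules is balanced.
\end{Lemma}

\begin{proof}
We first check that
\begin{equation}\label{CG}
V_2\otimes V_l\simeq V_{l+1}\oplus V_{l-1}\qquad\text{for }1\le l<p.
\end{equation}
Let $a$ and $b$ be homogeneous generators of $V_2$ and $V_l$. Put
$v=a\otimes b$ and $w=a\otimes Tb-(l-1)\,Ta\otimes b$. These elements
have degrees $-l$ and $2-l$, and for $j\ge 1$ we have
$$T^jv=a\otimes T^jb+j\,Ta\otimes T^{j-1}b,\qquad
T^{j-1}w=a\otimes T^jb+(j-l)\,Ta\otimes T^{j-1}b.$$
As $l\ne 0$ in $k$, these formulas show that $v$ and $w$ generate
$V_2\otimes V_l$. They also give $T^{l+1}v=T^{l-1}w=0$. Comparing
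dimensions, we obtain (\ref{CG}).

By (\ref{CG}) and the remark on free modules, tensoring with $V_2$
preserves balanced modules. By (\ref{CG}) again, $V_l$ is a direct
summand of $V_2^{\otimes(l-1)}$, so tensoring with $V_l$ preserves them
too. Since a balanced module is a sum of a free module and modules
$V_l$, the lemma follows.
\end{proof}

For a power $q$ of $p$ put $D_q=A/(x_0^q,\dots,x_{n+1}^q)$. The ideal
here is unchanged by linear changes of coordinates. We also put
$$\nu=\frac{n(p-1)}{2}.$$

\begin{Proposition}\label{strings}
Let $T$ act on $D_p$ as multiplication by $f$. Every string of length
$l<p$ starts in degree $\nu+p-l$, and each of the lengths $1,\dots,p-1$
occurs.
\end{Proposition}

\begin{proof}
Let $T$ act on $k[x]/(x^p)$ as $x^2$. The even powers of $x$ form one
string and the odd powers form another. After lowering degrees by
$(p-1)/2$ we get the balanced module
$$W=V_{(p+1)/2}\oplus V_{(p-1)/2}.$$
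Therefore $D_p$ is $W^{\otimes(n+2)}$ with degrees raised by
$(n+2)(p-1)/2=\nu+p-1$. The first assertion now follows from Lemma
\ref{balanced}.

For the second, we show by induction on $j\ge 2$ that
$V_1,\dots,V_{p-1}$ are all summands of $W^{\otimes j}$. After a change
of coordinates and a shift, $W^{\otimes 2}$ is $k[x,y]/(x^p,y^p)$ with
$T=xy$. The monomial basis splits into strings, and the one starting at
$x^{p-l}$ has length $l$. This settles the case $j=2$.

The inductive step is a trace argument familiar from modular
representation theory \cite{BC}. Let $V=V_{(p-1)/2}$. Since $V$ is
self-dual, $V\otimes V$ is isomorphic to $\End_k(V)$ with $T$ acting by
the commutator. As $p\nmid\dim V$, this is the direct sum of the scalars
and the traceless endomorphisms. Hence, for $1\le l<p$, the module $V_l$
is a summand of $V\otimes(V\otimes V_l)$. It is then a summand of
$V\otimes M$ for some string $M$ of the balanced module $V\otimes V_l$.
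Since $V_l$ is not free, neither is $M$. So $M$ is one of
$V_1,\dots,V_{p-1}$, and by induction $V\otimes M$ is a summand of
$W\otimes W^{\otimes j}$.
\end{proof}

\begin{Remark*}
Langer's description of colon ideals follows at once, although we shall
not need it. Let $c=\nu+p-1$, $0\le e<p$ and $d\le c-e$. A string of
length less than $p$ that meets degree $d$ also meets degree
$2c-d\ge d+2e$, so $f^e$ is injective on its part of degree $d$. On a
string of length $p$, the kernel of $f^e$ is the image of $f^{p-e}$.
Thus every element of $(D_p)_d$ killed by $f^e$ is a multiple of
$f^{p-e}$.
\end{Remark*}

\section{Strings and direct summands}

Let $q=p^s$. We treat $\cO$ and $\cS$ together by letting
$(E,\theta,\rho,N)$ be either of
$$(\cO,\ f,\ 1,\ q)\qquad\text{and}\qquad(\cS,\ \Phi,\ r,\ 2q).$$
In both cases $\theta$ is an injective $\rho\times\rho$ matrix over $A$
with cokernel $\Gamma_*(E)=\bigoplus_tH^0(E(t))$, and
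$\theta^N=f^q\cdot\mathrm{Id}$. In particular, the strings of $\theta$
on $D_q^{\rho}$ have length at most $N$.

\begin{Proposition}\label{dictionary}
For every integer $d$, the bundle $G=F^s_*(E(d))$ is a direct sum of
twists of $\cO$ and $\cS$. Moreover:
\begin{enumerate}
\item $G$ contains $\cO(-t)$ if and only if $\theta$ has a string of
length $N$ on $D_q^\rho$ starting in degree $d+tq$;
\item $G$ contains $\cS(-t)$ if and only if $\theta$ has a string of
length less than $N$ on $D_q^\rho$ starting in degree $d+tq$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The projection formula gives $H^i(G(t))=H^i(E(d+tq))$, so $G$ is ACM. A
reflection of $Q_n$ commutes with $F$ and preserves the isomorphism
class of $E(d)$, hence also that of $G$. So for even $n$ the two spinor
bundles occur in any twist of $G$ with equal multiplicities. Theorem
\ref{ACM} now gives the first assertion.

For a graded $A$-module $M$, let $M^\sharp$ be the graded $A$-module
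with $M^\sharp_t=M_{d+tq}$, on which $g\in A$ acts as $g^q$. Then
$\Gamma_*(G)=\Gamma_*(E)^\sharp$. The functor $M\mapsto M^\sharp$ is
exact. It preserves free modules of finite rank, because $A$ is free
over its subring of $q$-th powers, with the monomials with exponents
less than $q$ as a basis. Applying it to $\theta$ gives a graded free
resolution
$$0\to P_1\xrightarrow{\ \alpha\ }P_0\to\Gamma_*(G)\to 0.$$
There is a unique map $\beta:P_0\to P_1$ with $\alpha\beta=f$. It is
induced by $\theta^{N-1}$, since $f$ acts on $P_0$ as $f^q=\theta^N$.
Denote reduction modulo $(x_0,\dots,x_{n+1})$ by a bar, and put
$$a_t=\dim\,(\bar P_0/\ker\bar\beta)_t,\qquad
b_t=\dim\,(\ker\bar\beta/\im\bar\alpha)_t.$$
We compute these numbers in two ways.

By construction $(\bar P_0)_t=(D_q^\rho)_{d+tq}$, and $\bar\alpha$ and
$\bar\beta$ are given by the operators $\theta$ and $\theta^{N-1}$ on
$D_q^\rho$. (The scalars are twisted by an automorphism of $k$, which
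does not affect dimensions.) Hence $a_t$ is the number of strings of
length $N$ starting in degree $d+tq$, and $b_t$ is the number of shorter
strings starting there.

On the other hand, a graded free resolution is the direct sum of the
minimal one and a trivial complex. So the pair $(\alpha,\beta)$ is a
direct sum of pairs of three kinds: trivial pairs $(1,f)$, one pair
$(f,1)$ for each summand $\cO(-t)$ of $G$, and one pair $(\Phi,\Phi)$
for each summand $\cS(-t)$. In the last two cases the corresponding part
of $P_0$ is generated in degree $t$. The three kinds reduce to $(1,0)$,
$(0,1)$ and $(0,0)$. Therefore $a_t$ is the multiplicity of $\cO(-t)$ in
$G$, and $b_t$ is $r$ times the multiplicity of $\cS(-t)$.
\end{proof}

\begin{Corollary}\label{lines}
The line bundles contained in $F^s_*(\cO(d))$ are the $\cO(-t)$ with
$0\le d+tq\le n(q-1)$.
\end{Corollary}

\begin{proof}
A string of $f$ of length $q$ starts in degree $e$ exactly when
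$f^{q-1}(D_q)_e\ne 0$. This forces $0\le e\le n(q-1)$, since $D_q$ lives
in degrees $0,\dots,(n+2)(q-1)$. Conversely, let $e$ be in this range.
Choose coordinates with $f=xy+x_2^2+\dots+x_{n+1}^2$, and choose a
monomial $\mu$ of degree $e$ in $x_2,\dots,x_{n+1}$ with exponents less
than $q$. The monomial $(xy)^{q-1}\mu$ has coefficient $1$ in
$f^{q-1}\mu$, so $f^{q-1}\mu\ne 0$ in $D_q$.
\end{proof}

\begin{Corollary}\label{spinors}
\begin{enumerate}
\item $F_*(\cO(d))$ contains $\cS(-u)$ exactly when $\nu<d+up<\nu+p$.
\item If $F_*(\cS(d))$ contains $\cS(-u)$, then $\nu\le d+up<\nu+p$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Part 1 follows from Propositions \ref{strings} and \ref{dictionary}. For
part 2, consider a string of $\Phi$ on $D_p^r$ of length $l<2p$,
starting in degree $e=d+up$. Under $\Phi^2=f$ it splits into strings of
lengths $\lceil l/2\rceil$ and $\lfloor l/2\rfloor$, starting in degrees
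$e$ and $e+1$. These are strings of $f$ on a sum of copies of $D_p$, so
Proposition \ref{strings} applies to them. If $l\le 2p-2$, the first has
length less than $p$, and so $\nu<e<\nu+p$. If $l=2p-1$, the second has
length $p-1$, and so $e=\nu$.
\end{proof}

\section{Decomposition of iterated push-forwards}

For $s\ge 0$ put $m_s=\lfloor n-n/p^s\rfloor$, and let $U_s$ be the set
of integers $u$ such that $F^s_*\cO$ contains $\cS(-u)$. By Proposition
\ref{dictionary} and Corollary \ref{lines}, $F^s_*\cO$ is a direct sum,
with positive multiplicities, of the bundles $\cO(-t)$ with
$0\le t\le m_s$ and $\cS(-u)$ with $u\in U_s$.

\begin{Theorem}\label{decomposition}
For $s\ge 1$ we have
$$U_s=\{u\in\ZZ:\ \nu<up<\nu+p+m_{s-1}\}\subset\{1,\dots,m_s\}.$$
\end{Theorem}

\begin{proof}
The set $U_0$ is empty, so by induction we may assume that
$U_{s-1}\subset\{1,\dots,m_{s-1}\}$. We apply $F_*$ to the summands of
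$F^{s-1}_*\cO$ and use Corollary \ref{spinors}. The summand $\cO(-t)$
contributes to $U_s$ exactly the integers $u$ with
$\nu+t<up<\nu+t+p$. As $t$ runs over $0,\dots,m_{s-1}$, we obtain
exactly those with $\nu<up<\nu+p+m_{s-1}$. A summand $\cS(-t)$ can
contribute only integers $u$ with $\nu+t\le up<\nu+t+p$. These have
already been obtained, because $1\le t\le m_{s-1}$. This proves the
equality.

If $u\in U_s$, then $u\ge 1$. Since $p-1\le\nu$ and $2\nu+n=np$, we also
have
$$up\le\nu+(p-1)+n-n/p^{s-1}\le np-n/p^{s-1},$$
and so $u\le m_s$.
\end{proof}

We have $m_s\le n-1$, with equality exactly when $p^s\ge n$. Proposition
\ref{criterion} therefore gives
\begin{equation}\label{tilt}
F^s_*\cO\text{ is tilting}\quad\Longleftrightarrow\quad
|U_s|=1\ \text{ and }\ p^s\ge n.
\end{equation}
It remains to count the elements of $U_s$.

\begin{Corollary}\label{t1}
The bundle $F_*\cO$ is tilting exactly when $p>n$.
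\end{Corollary}

\begin{proof}
The set $U_1$ is given by $\nu<up<\nu+p$. It is empty if $p\mid\nu$,
that is, if $p\mid n$, and otherwise it has one element. So the
condition in (\ref{tilt}) says that $p\nmid n$ and $p\ge n$.
\end{proof}

Now let $s\ge 2$. Substituting $j=2u-n$ in Theorem \ref{decomposition},
we see that $|U_s|$ is the number of integers $j\equiv n\pmod 2$ with
\begin{equation}\label{count}
2-n\le jp\le 2p+\varepsilon,\qquad\text{where }
\varepsilon=n-2-\frac{2n}{p^{s-1}}.
\end{equation}
Since $p^{s-1}\ge 3$, we have $-1\le n/3-2\le\varepsilon<n-2$.

\begin{Corollary}\label{t2}
Let $n$ be even and $s\ge 2$. Then $F^s_*\cO$ is tilting if
$(n,p,s)=(4,3,2)$, and otherwise it is not quasi-exceptional.
\end{Corollary}

\begin{proof}
The value $j=0$ always satisfies (\ref{count}), and $j=2$ does so when
$\varepsilon\ge 0$. This inequality holds if $n\ge 6$, and also if $n=4$
and $p^{s-1}\ge 4$. In these cases $|U_s|\ge 2$. The only remaining case
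is $(n,p,s)=(4,3,2)$. There (\ref{count}) reads $-2\le 3j\le 16/3$,
whose only even solution is $j=0$, and $p^s=9\ge n$.
\end{proof}

\begin{Corollary}\label{t3}
Let $n$ be odd and $s\ge 2$. Then $F^s_*\cO$ is tilting if $p\ge n$, and
otherwise it is not quasi-exceptional.
\end{Corollary}

\begin{proof}
The value $j=1$ always satisfies (\ref{count}). If $p<n$, then
$p\le n-2$ because both numbers are odd. So $j=-1$ is a second solution,
and $|U_s|\ge 2$. If $p\ge n$, then $-p<2-n$ and $2p+\varepsilon<3p$, so
$j=1$ is the only odd solution. As $p^s\ge n$, the bundle is tilting by
(\ref{tilt}).
\end{proof}

\end{document}
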